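# Moishezon twistor spaces with a single fundamental divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Honda's theorem on circle-equivariant Moishezon deformations of the twistor spaces of Joyce metrics. The new deformations include a series whose minitwistor spaces are of dihedral rather than cyclic type. As a consequence, for every $n\ge5$ there is a Moishezon twistor space over $n\mathbb{CP}^2$ whose half-anticanonical system has exactly one member. This answers an existence question left open by Honda's classification.

## 1. Introduction

For a twistor space $\pi:Z\to M$ we write $\sigma$ for the real structure and $F=K_Z^{-1/2}$. A conformal circle action on $M$ induces a holomorphic $\mathbb C^*$-action on $Z$. For a sequence $\kappa=(\kappa_0,\dots,\kappa_r)$ of positive integers with $\kappa_0=\kappa_r=1$, put
$$\mu(\kappa)=1+\sum_j\max(\kappa_j-\kappa_{j-1},0)=1+\tfrac12\sum_j|\kappa_j-\kappa_{j-1}|.$$

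A Joyce metric [J] on $n\mathbb{CP}^2$ has a cycle of $n+2$ torus-invariant spheres. Choose one, and consider the circle fixing it. The orders of its generic stabilisers on the other spheres form the *weight sequence* $k=(k_0,\dots,k_n)$, with $k_0=k_n=1$. The number $m=\mu(k)$ is the invariant of [H1, Definition 2.2].

### Known results

Honda [H1, Theorem 4.2] proved that if $m\ge2$ and $k$ *begins or ends with* $(1,1)$, then the Joyce twistor space has circle-equivariant Moishezon deformations that are not Joyce spaces. These satisfy $h^0(F)\ge2$. Their minitwistor spaces are surfaces $yz=Q(u,x)$ of degree $2m$ in $\mathbb P(1,1,m,m)$.

For $n\ge4$, the Moishezon twistor spaces with $h^0(F)\ge3$ are those of LeBrun and of Campana–Kreussler; see [K, H2]. Those with $h^0(F)=2$ are classified in [H2]. That memoir records that no example with $h^0(F)<2$ is known, and that the classification would be complete if none existed [H2, §1.1 and Table 1]. To my knowledge this question has remained open. The spaces with $h^0(F)=1$ constructed in [H3] have algebraic dimension one.

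### New results

Put $R=\bigoplus_d H^0(Z,dF)^{\mathbb C^*}$, with $F$ linearised as the square root of $K_Z^{-1}$.

**Theorem 1.** *Let $Z_0$ be the twistor space of any Joyce metric on $n\mathbb{CP}^2$, and let $k,m$ be as above. Suppose one of the following holds.*

* **(I)** *$m\ge2$, and $k$ contains $(1,1)$ in any position.*
* **(II)** *$m\ge3$, and $k$ begins or ends with $(1,2,1)$.*

*Then there is a circle-equivariant deformation $Z_s$ of $Z_0$, with $s$ real and small, such that for $s\ne0$ the twistor space $Z_s$ is Moishezon and is not a Joyce space. Its minitwistor space $\operatorname{Proj}R$ is a hypersurface of the form*
$$\text{(I)}\qquad yz-x^{2m}+u\,g(u,x,y,z)=0\quad\text{in }\mathbb P(1,1,m,m),$$
$$\text{(II)}\qquad z^2+xy^2+x^{2m-2}+u\,g(u,x,y,z)=0\quad\text{in }\mathbb P(1,2,2m-3,2m-2).$$
*In case (II) we have $h^0(Z_s,F)=1$, provided that neither $k$ nor its reverse equals $(1,2,1,n-2,n-3,\dots,1)$.*

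Case (I) relaxes Honda's hypothesis and gives spaces of his kind. The main new result is case (II). It applies, for example, to $(1,2,1,2,3,1)$, which contains no $(1,1)$.

**Corollary 2.** *A Moishezon twistor space over $n\mathbb{CP}^2$ with $h^0(F)=1$ exists if and only if $n\ge5$. For $n\ge 5$, such spaces occur arbitrarily close to Joyce spaces for at least $\frac1{n-1}\binom{2n-4}{n-2}-2$ weight sequences.*

The methods of [H1, H2] start from a pencil in $|F|$. We replace them by a criterion that needs only one divisor.

Call $S\in|F|$ *ruled by orbits* if:

* $S$ is a smooth rational surface, invariant under $\sigma$ and $\mathbb C^*$;
* there is a ruling $c:S\to\mathbb P^1$ whose general fibres are closures of free orbits;
* the ruling has two pointwise fixed sections, $C$ and $\bar C=\sigma(C)$.

We name the sections so that orbits run from $C$ to $\bar C$. Each singular fibre is a chain $\sum_{j=0}^r\kappa_j\Theta_j$ from $C$ to $\bar C$, with $\kappa_0=\kappa_r=1$. At the node $\Theta_{j-1}\cap\Theta_j$ the tangent weights are the coprime integers $-\kappa_{j-1},\kappa_j$ [OW]. We call $\kappa$ the *type* of the fibre.

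**Theorem 3.** *Let $Z$ be the twistor space of a compact simply connected self-dual manifold with a conformal circle action. Suppose $S\in|F|$ is ruled by orbits. Let $\mu_1,\dots,\mu_\nu$ be the values of $\mu$ on the types of its singular fibres. If*
$$\sum_i\Big(1-\frac1{\mu_i}\Big)<2,\tag{1}$$
*then $Z$ is Moishezon.*

Equality cannot be allowed in (1). The non-Moishezon examples with $\mathbb C^*$-action in [H3] have four fibres of type $(1,2,1)$, and all their other fibres are reduced.

We do not claim that (I) and (II) are necessary conditions, and we do not treat $h^0(F)=0$.

Deforming a pair $(Z,S)$ by Horikawa's method follows [H1], but we start from a reducible $S$. The curve configuration in §3 is the boundary of a compactified ALE space. Hitchin [Hi] studies such compactifications as minitwistor spaces of the noncompact ALE metrics.

## 2. Two extension lemmas

The first lemma is a form of Verbitsky's holography principle [V]. The Levi form computation is familiar from LeBrun's work on twistor CR manifolds.

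**Lemma 4.** *Let $M$ be simply connected. A meromorphic function, or a holomorphic section of $dF$, defined near one twistor line extends to $Z$.*

*Proof.* Let $\{\varrho=0\}$ be a smooth hypersurface in $M$. We first show that its preimage has indefinite Levi form everywhere.

Let $L$ be the twistor line through a point of the preimage. Choose holomorphic coordinates $(\zeta,w_1,w_2)$ centred at that point, with $L=\{w=0\}$. We can arrange that the tangent vectors $(a,b)\in\mathbb C^2\cong T_{\pi(L)}M$ correspond to the normal fields $w=(a+\zeta\bar b,\ b-\zeta\bar a)$. Write $d\varrho=2\operatorname{Re}(\alpha a+\beta b)$. Solving for $a,b$ gives
$$\varrho\circ\pi=\frac{2\operatorname{Re}\big(\alpha w_1+\beta w_2+\bar\zeta(\bar\beta w_1-\bar\alpha w_2)\big)}{1+|\zeta|^2}+O(|w|^2).$$
The complex tangent space at the origin is spanned by $\partial_\zeta$ and $\beta\partial_{w_1}-\alpha\partial_{w_2}$. In this basis the Levi matrix has first diagonal entry $0$ and off-diagonal entry $|\alpha|^2+|\beta|^2\neq0$. It is therefore indefinite.

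By the Hartogs–Levi extension theorem, holomorphic and meromorphic functions extend across such a hypersurface. Take a coordinate ball $B\subset M$ and a point of $B$, and expand a small ball about that point smoothly until it exhausts $B$. This shows that every germ along the corresponding twistor line extends uniquely to $\pi^{-1}(B)$. The germs along twistor lines thus form a locally constant sheaf on $M$. This sheaf is constant because $M$ is simply connected. ∎

**Lemma 5.** *Let $D\neq0$ be an effective divisor on a smooth projective surface $X$, having positive intersection with each of its components. Then every meromorphic germ along $\operatorname{Supp}D$ is a rational function.*

*Proof.* The bundle $\mathcal O(D)$ is ample on its base locus. By the Fujita–Zariski theorem [L, Remark 2.1.32], some multiple of it is free. Since $D^2>0$, we obtain a generically finite morphism $f:X\to\mathbb P^2$ such that $\operatorname{Supp}D$ is the preimage of a line.

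Let $e_i,e_i^*$ be trace-dual bases of $\mathbb C(X)$ over $\mathbb C(\mathbb P^2)$, and let $\varphi$ be the germ. The traces $\operatorname{Tr}_f(\varphi e_i)$ are meromorphic near the line, hence outside a ball in $\mathbb C^2$. By Hartogs–Levi they extend to $\mathbb P^2$, so they are rational. Finally $\varphi=\sum_i\operatorname{Tr}_f(\varphi e_i)\,e_i^*$. ∎

## 3. Proof of Theorem 3

We compare the space of orbits leaving $C$ with the space of orbits arriving at $\bar C$, and show that the comparison map is birational.

**Step 1: weights.** The section of $K_Z^{-1}$ with divisor $2S$ is an eigenvector of $\mathbb C^*$. The real structure reverses the weights of sections and preserves $S$, so this section is invariant.

At a fixed point of $S$, choose linearising coordinates $(x,y,t)$ with $S=\{t=0\}$. The section is a unit times $t^2\partial_x\wedge\partial_y\wedge\partial_t$. Hence the weight of $t$ is the sum of the weights of $x$ and $y$. In particular, the normal weights of $C$ in $Z$ are $(1,1)$, and those of $\bar C$ are $(-1,-1)$.

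**Step 2: two orbit spaces.** Let $U^+$ be the set of $z$ with $\lim_{\tau\to0}\tau z\in C$. Let $U^-$ be the set of $z$ with $\lim_{\tau\to\infty}\tau z\in\bar C$. By local linearisation these sets are open, and the limiting tangent directions define principal $\mathbb C^*$-bundles
$$q^+:U^+\setminus C\to E^+=\mathbb P(N_{C/Z}),\qquad q^-:U^-\setminus\bar C\to E^-=\mathbb P(N_{\bar C/Z}).$$
The surfaces $E^\pm$ are rational ruled surfaces. Rational trivialisations of the two bundles give meromorphic functions $h^\pm$ on $U^\pm$ of weight one.

The divisor $S$ determines sections $H^\pm\subset E^\pm$. Contract the invariant 3-form with divisor $-2S$ with the generator of the action. The result descends to $E^+$ and shows that $K_{E^+}\sim-2H^+$. Since $K_{E^+}^2=8$, we have $(H^+)^2=2$.

Let $\Omega\subset E^+$ be the open set of orbits that also lie in $U^-$. On $\Omega$ there is an injective holomorphic map $\psi:\Omega\to E^-$ sending each orbit to itself. There is also the meromorphic function $\rho=h^-/h^+$. The set $\Omega$ contains all of $H^+$ except the $\nu$ points corresponding to singular fibres.

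**Step 3: passing a node.** Fix a singular fibre $\sum\kappa_j\Theta_j$. Take an invariant slice in $Z$ transverse to the open orbit of $\Theta_j$. By Step 1, the stabiliser $\mathbb Z_{\kappa_j}$ acts faithfully on the slice by scalars. Blow up the origin and divide by the stabiliser. This gives a smooth surface germ $V_j$ along a curve $\Gamma^{(j)}\cong\mathbb P^1$.

Different slices are identified along orbits, so $V_j$ is well defined. The germs $V_0$ and $V_r$ are those of one-point blow-ups of $E^+$ and $E^-$.

At the node $\Theta_{j-1}\cap\Theta_j$, the coordinates $(x,y,t)$ have weights $(-\kappa_{j-1},\kappa_j,l_j)$, where $l_j=\kappa_j-\kappa_{j-1}$. Take the chart to be the ball of radius 2. Each linear orbit meets this ball in a connected set, which therefore lies in a single orbit of $Z$. Where $xyt\ne0$, the linear orbits are separated by the invariants
$$\lambda=xy/t,\qquad \xi=x^{\kappa_j}y^{\kappa_{j-1}}.$$

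Use the slices $x=1$ and $y=1$. Away from $\lambda=0$, the pair $(1/\lambda,\xi)$ is a coordinate system on both $V_{j-1}$ and $V_j$. Near $\lambda=0$, coordinates on $V_i$ for $i=j-1,j$ are $\lambda$ and $w=\xi\lambda^{-\kappa_i}$, and $\Gamma^{(i)}=\{w=0\}$.

Following orbits past the node therefore defines a *transition* $V_{j-1}\dashrightarrow V_j$. It identifies $\Gamma^{(j-1)}$ with $\Gamma^{(j)}$ and is locally biholomorphic away from $\lambda=0$. Near $\lambda=0$ it is
$$(\lambda,w)\longmapsto(\lambda,\ w\lambda^{-l_j}).\tag{2}$$
If $l_j\ne0$, we call $\lambda=0$ the *marked point* of the node. The tangent direction of $S$ is $\lambda=\infty$ on both sides, so it is never marked.

**Step 4: a surface $X$.** Blow up $E^+$ at the point corresponding to our fibre. Denote the exceptional curve, and its later strict transforms, by $\Gamma$. Denote the strict transforms of $H^+$ by $H$.

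We claim that after $\sum_{i\le j}\max(l_i,0)$ further blow-ups at points of $\Gamma\setminus H$, the composite of the first $j$ transitions becomes a holomorphic map $g_j$ from a neighbourhood of $\Gamma$ to $V_j$.

Assume this for $j-1$. If $l_j\le0$, then (2) is holomorphic and no blow-up is needed.

If $l_j>0$, consider the point of $\Gamma\setminus H$ that $g_{j-1}$ sends to the marked point. Let $\omega$ be a local equation of $\Gamma$ there. Since $g_{j-1}|_\Gamma$ is an isomorphism, $(g_{j-1}^*\lambda,\omega)$ are local coordinates. We write them as $(\lambda,\omega)$. Then $g_{j-1}^*w=\omega f(\lambda,\omega)$ with $f$ holomorphic.

Blow up this point of $\Gamma$ a total of $l_j$ times. The new coordinates near it are $\lambda$ and $\omega'=\omega\lambda^{-l_j}$, and
$$g_j=\big(\lambda,\ \omega'f(\lambda,\omega'\lambda^{l_j})\big).\tag{3}$$
This map is holomorphic, which proves the claim.

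Doing this for all singular fibres gives a smooth projective surface $X\to E^+$. It contains disjoint curves $\Gamma_1,\dots,\Gamma_\nu$, each meeting $H$ transversally once, and
$$H^2=2-\nu,\qquad \Gamma_i^2=-\mu_i,\qquad K_X\sim-2H-\sum\Gamma_i .\tag{4}$$
Put $\Sigma=H\cup\bigcup\Gamma_i$. By (1), the divisor $H+\sum(1/\mu_i-\varepsilon)\Gamma_i$ has positive intersection with each of its components for small rational $\varepsilon>0$. So Lemma 5 applies to $\Sigma$.

**Step 5: $\psi$ and $\rho$ extend along $\Sigma$.** For $v$ near $\Gamma$ and outside a curve, the points $v,g_1(v),\dots,g_r(v)$ represent the same orbit of $Z$. Hence $v\in\Omega$, and $\psi(v)$ is the image of $g_r(v)$ in $E^-$. So $\psi$ extends holomorphically to a neighbourhood of $\Sigma$ in $X$, and it maps $\Sigma$ into $H^-$.

At the $j$-th node choose a Laurent monomial $h_j$ in $x,y$ of weight one. Put $h_0=h^+$ and $h_{r+1}=h^-$. The ratio $h_{j+1}/h_j$ is invariant, so it defines a meromorphic function on $V_j$. Near $\Gamma$ we have
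$$\rho=\prod_{j=0}^r g_j^*(h_{j+1}/h_j),\qquad g_0=\mathrm{id}.$$
Each $g_j$ is generically a local biholomorphism. Thus $\rho$ is meromorphic near $\Sigma$.

**Step 6: conclusion.** By Lemma 5, $\psi$ and $\rho$ agree near $\Sigma$ with a dominant rational map $\Psi:E^+\dashrightarrow E^-$ and a nonzero rational function $\rho'$. Over a suitable nonempty Zariski open set $\Omega'\subset E^+$, the equations
$$q^-\circ\Phi=\Psi\circ q^+,\qquad h^-\circ\Phi=(\rho'\circ q^+)\,h^+$$
define a holomorphic map $\Phi:(q^+)^{-1}(\Omega')\to U^-\subset Z$.

The domain of $\Phi$ is connected, and $\Phi$ equals the inclusion into $Z$ on a nonempty open subset. Hence $\Phi$ is the inclusion. Thus $\Omega'\subset\Omega$, and $\psi=\Psi$ and $\rho=\rho'$ on all of $\Omega$. Since $\psi$ is injective, $\Psi$ is birational.

It follows that $h^-$ and all functions in $(q^-)^*\mathbb C(E^-)$ extend meromorphically to $U^+\cup U^-$. (They extend across the curves $C,\bar C$ by Levi's theorem.) These functions include three algebraically independent ones.

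The twistor line through a point $z\in C$ is invariant. It is not pointwise fixed, because the fixed locus near $z$ is $C$. So it consists of $z$, $\sigma z$ and one orbit joining them, and it lies in $U^+\cup U^-$. By Lemma 4 our functions extend to $Z$. Hence $Z$ is Moishezon. ∎

## 4. The minitwistor space

Keep the hypotheses of Theorem 3. Call a singular fibre *separated* if the marked points of its nodes, transported to $\Gamma$ by the transitions, are pairwise distinct. Let $u\in R_1$ define $S$. On $H\cong\mathbb P^1$ put $c_i=H\cap\Gamma_i$ and
$$\Delta=-K_{\mathbb P^1}-\sum_i(1-1/\mu_i)\,c_i .$$

**Proposition 6.** *If all singular fibres are separated, then*
$$R/uR\cong\bigoplus_{d\ge0}H^0(\mathbb P^1,\lfloor d\Delta\rfloor).$$
*On $U^+$, the map $Z\dashrightarrow\operatorname{Proj}R$ is birationally the orbit map $q^+$.*

*Proof.* Division by $u^d$ identifies $R_d$ with the space of $\varphi\in\mathbb C(E^+)=\mathbb C(E^-)$ whose polar divisor is at most $dH^\pm$ on both surfaces $E^\pm$. Surjectivity holds because, for such $\varphi$, the section $u^d\varphi$ is holomorphic on $U^+\cup U^-$ and extends by Lemma 4.

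Put $D=H+\sum\Gamma_i/\mu_i$. By (1) and (4), $D$ is nef and big. We claim that $R_d=H^0(X,\lfloor dD\rfloor)$.

The map $\Psi$ is regular near $\Sigma$, sends $\Sigma$ into $H^-$, and is a local isomorphism at a general point of $H$. So the centre on $X$ of any other prime divisor of $E^-$ is not contained in $\Sigma$. This gives the inclusion $\supset$.

Conversely, let $\varphi\in R_d$. Its poles on $X$ lie on $H$ and on curves exceptional over $E^+$. Each node with $l_j>0$ contributes a chain of exceptional curves, and only the last of these meets $\Sigma$.

By separatedness, $f$ in (3) is a unit and the later transitions are locally biholomorphic at that point. So $\Psi$ maps this last curve onto a curve other than $H^-$, and $\varphi$ has no pole along it.

Let $P$ be the part of the polar divisor supported on the remaining curves of these chains. It is disjoint from the other poles, so $0=\operatorname{div}\varphi\cdot P\ge-P^2$. Negative definiteness gives $P=0$.

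Finally, if $\varphi$ has a pole of order $a$ along $\Gamma_i$, then
$$0=\operatorname{div}\varphi\cdot\Gamma_i\ge a\mu_i-d.$$
This proves the claim. The same inequality shows that $H^0(\lfloor dD\rfloor-H)=H^0(\lfloor(d-1)D\rfloor)$.

By (4) we have $\lfloor dD\rfloor-H\sim K_X+\lceil(d+1)D\rceil$. Its $H^1$ vanishes by the Kawamata–Viehweg theorem. Since $D|_H\sim\Delta$, restriction to $H$ gives the first assertion. The second holds because $D$ is big. ∎

## 5. Construction of the deformations

### The Joyce twistor space

We use the following structure of $Z_0$, due to Fujiki [F]; see also [H1, Proposition 2.1].

* $Z_0$ is Moishezon, and the torus-invariant sections of $F$ define a pencil.
* The smooth members of the pencil are toric surfaces. Their boundary is the base curve, a cycle $C,\Theta_0,\dots,\Theta_n,\bar C,\bar\Theta_0,\dots,\bar\Theta_n$.
* Our $\mathbb C^*$ fixes $C$ and $\bar C$. It has stabilisers of order $k_j$ along $\Theta_j$ and $\bar\Theta_j$.
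* The singular members correspond bijectively to conjugate pairs of nodes of the cycle. Each consists of two conjugate smooth toric surfaces of degree one. They meet transversally along the twistor line through the two nodes, and each contains one of the two resulting halves of the cycle.

We also need the vanishing
$$H^2(T_{Z_0}\otimes F^{-1})=0,\qquad H^2(T_{Z_0})=0.\tag{5}$$
The first is a result of Campana, quoted in [H1, proof of Theorem 4.2]. The second follows by restriction to a smooth member $S'$ of the pencil, because $H^2(T_{S'})=H^2(K_{S'}^{-1})=0$.

Let $\mathcal K$ be the compact group generated by the circle and $\sigma$. The next lemma is Horikawa's co-stability theorem [Ho] in the form we need.

**Lemma 7.** *Let $S_0\in|F|$ be $\mathcal K$-invariant. Let $(S_s)_{s\in\mathbb C}$ be a proper flat deformation of $S_0$ to which the $\mathcal K$-action extends, with the circle fixing $s$ and $\sigma$ conjugating it. Then for small real $s$ there are circle-equivariant twistor deformations $Z_s$ of $Z_0$, and $\mathcal K$-equivariant embeddings $S_s\subset Z_s$ as members of $|F|$, depending smoothly on $s$.*

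*Proof.* By (5), the Kuranishi space $B$ of $Z_0$ is smooth. If we construct it using a $\mathcal K$-invariant metric, then $\mathcal K$ acts on the Kuranishi family. Let $\mathcal H$ be the space of triples $(s,b,\iota)$, where $b\in B$ and $\iota:S_s\to Z_b$ is an embedding. It is an open subset of a relative Douady space, and $\mathcal K$ acts on it, fixing the given embedding $\iota_0$.

We check that $\mathcal H\to\mathbb C$ is smooth at $\iota_0$, using the infinitesimal criterion. Suppose we are given a small extension of Artin rings, a deformation of $S_0$ over the larger ring, and a compatible deformation of the pair $S_0\subset Z_0$ over the smaller ring.

Since $Z_0$ is smooth, the ambient deformation and the embedding extend on small Stein open sets, and any two such extensions are isomorphic. The automorphisms of an extension form the sheaf
$$T_{Z_0}\otimes\mathcal I_{S_0}\cong T_{Z_0}\otimes F^{-1}.$$
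The obstruction to gluing lies in its $H^2$, which vanishes by (5). By versality the glued extension is induced from $B$. This proves smoothness.

An equivariant submersion for a compact group restricts to a submersion of fixed loci. So $\mathcal H^{\mathcal K}\to\mathbb R$ has a local section through $\iota_0$. Small real deformations of a compact twistor space are twistor spaces over the same manifold [DF], and the circle permutes their twistor lines. Finally, $H^1(\mathcal O_{Z_s})=0$ by semicontinuity, and $S_s$ has the cohomology class of $F$. Hence $S_s\in|F|$. ∎

### Smoothing a reducible member

After reversing $k$ if necessary, choose $j$ with $(k_{j-1},k_j)=(p,1)$. In case (I) we take $p=1$. In case (II) we take $p=2$ and $j=2$.

Put $P=\Theta_{j-1}\cap\Theta_j$, and let $L$ be the twistor line through $P$ and $\bar P$. Let $S_0=S^-\cup S^+$ be the corresponding reducible member, with $C\subset S^-$. The toric boundary of $S^-$ is
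$$L,\ \bar\Theta_j,\dots,\bar\Theta_n,\ C,\ \Theta_0,\dots,\Theta_{j-1}.$$
Since $S^-$ has degree one, $L^2=1$ on $S^-$. So $|L|$ defines a toric birational morphism $S^-\to\mathbb P^2$. It maps $L,\bar\Theta_j,\Theta_{j-1}$ to the coordinate triangle, and contracts the other boundary curves to the vertex $O$ opposite $L$.

Contracting $S^+$ in the conjugate way, we obtain two planes $\{x_0x_3=0\}\subset\mathbb P^3$. Take $O,\bar P,P,\bar O$, in this order, as the coordinate points. The $\mathbb C^*$-action then has weights $(0,1,p,p+1)$. Since $\sigma$ has no fixed point on $L$, we can rescale the coordinates so that
$$\sigma[x_0:x_1:x_2:x_3]=[\bar x_3:\bar x_2:-\bar x_1:-\bar x_0].$$

Put $(a,b)=(x_1/x_0,x_2/x_0)$, and let $\beta:S^-\setminus L\to\mathbb C^2$ be the contraction. Define quadrics $Q_s$ and equivariant automorphisms $\phi_s$ of $\mathbb C^2$ by
$$\text{(I)}\qquad Q_s:\ x_0x_3=s(x_1^2-x_2^2),\qquad \phi_s=\mathrm{id};$$
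$$\text{(II)}\qquad Q_s:\ x_0x_3=-s^2x_1x_2,\qquad \phi_s(a,b)=(a,\ b+sa^2).$$
Then $\sigma(Q_s)=Q_{\bar s}$. For every $s$, including $s=0$, the functions $(a,b)$ identify $Q_s\cap\{x_0\ne0\}$ with $\mathbb C^2$.

Obtain $S_s$ from $Q_s$ by two modifications. At $O$ use $\phi_s\circ\beta$. At $\bar O$ use the $\sigma$-conjugate of the modification of $Q_{\bar s}$ at $O$. The resulting family is trivial near the exceptional curves and is the family of quadrics elsewhere. It therefore satisfies the hypotheses of Lemma 7. We let $Z_s\supset S_s$ be the twistor spaces given by that lemma.

For real $s\ne0$, the surface $S_s$ is ruled by orbits, with $c=b/a^p$. We now list its singular fibres.

**Case (I).** The first exceptional curve of $\beta$ is $C$. All further blow-ups lie over its points $c=0,\infty$. The conics $c=\text{const}$ on $Q_s$ are smooth except at $c=\pm1$. So the singular fibres are:

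* two of type $(1,1)$, at $c=\pm1$;
* two at $c=\infty,0$, whose types are $k$ with the entry $k_j$ deleted, and its reverse.

The values of $\mu$ are $(1,1,m,m)$.

**Case (II).** The map $\beta$ first blows up $O$, giving $\Theta_0$. It then blows up the direction of the $a$-axis, giving $C$. All further blow-ups lie over the point $c=0$ of $C$, and $\phi_s$ moves them to $c=s$.

The curve $c=s$ on $Q_s$ is the twisted cubic
$$N_s=\overline{\{[1:a:sa^2:-s^3a^3]\}}.$$
This curve is real, since $\sigma$ acts on it by $a\mapsto-1/(s^2\bar a)$. Hence the conjugate blow-ups over $\bar C$ lie on the *same* fibre.

The fibre $c=\infty$ consists of $\Theta_0$ and the lines $OP$ and $P\bar O$. The fibre $c=0$ is its conjugate. So there are exactly three singular fibres, of types
$$(1,2,1),\qquad(1,2,1),\qquad(k_n,\dots,k_3,\,1,\,k_3,\dots,k_n).\tag{6}$$
The sequence $(k_2,\dots,k_n)$ has total variation $2m-4$. Hence the values of $\mu$ are $(2,2,2m-3)$.

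Inequality (1) holds in both cases. By Theorem 3, **$Z_s$ is Moishezon.**

## 6. End of the proofs

From now on $s\ne0$ is real and small, and $S=S_s$.

### The fundamental system

Since $H^1(\mathcal O_{Z_s})=0$, there is an equivariant exact sequence
$$0\to\mathbb C\to H^0(Z_s,F)\to H^0(S,-K_S)\to0.$$
Let $h$ be a rational function of weight one on $S$. The invariant form $dc\wedge dh/h$ shows that
$$-K_S\sim C+\bar C+c^*(-K_{\mathbb P^1})-\sum(\kappa_\Theta-1)\Theta,$$
where $\Theta$ runs over the fibre components and $\kappa_\Theta$ is the multiplicity of $\Theta$. So the invariant sections of $-K_S$ correspond to vector fields on $\mathbb P^1$ vanishing under every non-reduced fibre. Therefore $\dim R_1=2$ in case (I), and $\dim R_1=1$ in case (II).

*$Z_s$ is not a Joyce space.* Suppose it were. Its conformal group is compact of rank two, so our circle lies in a conjugate of Joyce's torus. Then $R_1$ contains the toric pencil. This is impossible in case (II). In case (I) it makes $S$ toric, whereas its ruling has four singular fibres.

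*$h^0(F)=1$ in case (II).* Suppose $H^0(S,-K_S)\ne0$, and let $A$ be the divisor of an eigenvector. It is supported on $C$, $\bar C$ and fibres, and has degree two on fibres. If its horizontal part were $C+\bar C$, the eigenvector would be invariant, which we have excluded. After applying $\sigma$ if necessary, the horizontal part is $2C$. In particular $A\cdot\bar C\ge0$.

Let $e=\#\{i\ge3:k_i=1\}\ge1$. Among the blow-ups in $\beta$ after the one creating $C$, those centred on $C$ are exactly those creating a component of multiplicity one. So $C^2=\bar C^2=-1-e$, and adjunction gives $A\cdot\bar C=1-e$. Hence $e=1$, and $A$ is disjoint from $\bar C$.

Put $G_0=\bar C$. Number the components $G_1,G_2,\dots$ of the third fibre in (6) starting from $\bar C$, and write $G_i^2=-b_i$. Let $1-\gamma_i$ be the coefficient of $G_i$ in $A$. Then $\gamma_0=\gamma_1=1$ and $\gamma_i\le1$ for all $i$. Adjunction gives
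$$\gamma_{i+1}=b_i\gamma_i-\gamma_{i-1}.$$

The fibre contains a $(-1)$-curve, so there is a first $i\geq1$ with $b_i\ne2$. For this $i$ we get $\gamma_{i+1}=b_i-1\le1$, which forces $b_i=1$.

The multiplicities in the fibre satisfy the same recursion, starting from $0,1$. They therefore begin $1,2,\dots,i,1$. Since $e=1$, this forces $k=(1,2,1,n-2,\dots,1)$. For every other $k$ we conclude that $h^0(Z_s,F)=1$.

### The fibres are separated

The transitions and marked points of §3 depend only on the chain of orbits. Linearising coordinates can be chosen smoothly in $s$. So these data vary continuously along any chain that varies continuously.

In $Z_0$, take torus-equivariant coordinates at a node of the cycle. The pencil is then $\{xy=\lambda t\}$. Its tangent planes identify each $\Gamma^{(i)}$ with the parameter line of the pencil, compatibly with the transitions. The marked point of $\Theta_{i-1}\cap\Theta_i$, and that of its conjugate, is the corresponding reducible member $\lambda_i$. The points $\lambda_i$ are distinct. By continuity, the first two fibres in (6) are separated.

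In case (I), the conic $c=\infty$ tends to $\Theta_{j-1}+\Theta_j$. The weights at $P$ are $(-1,1,0)$. So the invariants $(xy,t)$ identify the slices on the two sides of $P$ biholomorphically, and continuously in $s$. The marked points therefore tend to distinct $\lambda_i$. Hence this fibre and its conjugate are separated. Fibres of type $(1,1)$ have no marked points.

It remains to treat the third fibre in (6). As $s\to0$, the cubic $N_s$ tends to the reduced chain $\bar\Theta_2+L+\Theta_2$. Choose small slices $W_-,W,W_+$ to these three curves, varying continuously with $s$. The cubic meets each slice once.

Transport the marked points of the nodes before $N_s$ to $W_-$, and those of the nodes after $N_s$ to $W_+$. Each of the two sets tends to a set of distinct points $\lambda_i$ with $i\ge3$. We must compare the two sets.

At $\bar P$ the weights are $(-1,2,1)$. Following orbits backwards from $W=\{t=1\}$ to $W_-=\{x=1\}$ gives the holomorphic map
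$$\alpha_s^-:(x,y)\longmapsto(y,t)=(x^2y,\ x).$$
For $s=0$, its differential at the origin has rank one. The image is the direction $\lambda_2$, and the kernel is tangent to $S^+$.

By symmetry there is a map $\alpha_s^+:W\to W_+$ whose differential at $s=0$ has image $\lambda_2$ and kernel tangent to $S^-$. The two kernels differ, because $S^+$ and $S^-$ are transverse.

For $s\neq0$, transport of directions along $N_s$ is given by $d\alpha_s^+\circ(d\alpha_s^-)^{-1}$. Take directions in $W_-$ tending to a limit other than $\lambda_2$. Their preimages in $W$ tend to $\ker d\alpha_0^-$, so their images in $W_+$ tend to $\lambda_2$.

Thus, on $W_+$, the first set of marked points tends to $\lambda_2$, while the second stays away from $\lambda_2$. The two sets are disjoint for small $s$, and the fibre is separated.

### The equations

Proposition 6 now applies. Suppose the $\mu_i$ greater than one are $(m,m)$ or $(2,2,\mu)$. The corresponding orbifold is the quotient of $\mathbb P^1$ by a cyclic group of order $m$ or a dihedral group of order $2\mu$, and $\Delta$ pulls back to $-K_{\mathbb P^1}$.

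Hence $R/uR$ is the ring of invariant binary forms of the corresponding subgroup of $SL_2(\mathbb C)$, with degrees halved. By Klein's classical computation these rings are
$$\mathbb C[x,y,z]/(yz-x^{2m}),\qquad \deg(x,y,z)=(1,m,m),$$
$$\mathbb C[x,y,z]/(z^2+xy^2+x^{\mu+1}),\qquad\deg(x,y,z)=(2,\mu,\mu+1).$$
Since $u$ is a non-zero-divisor of degree one, $R$ is generated by $u$ and lifts of $x,y,z$, subject to one lifted relation. Putting $\mu=2m-3$ completes the proof of Theorem 1. ∎

### Proof of Corollary 2

For $n\ge5$, apply case (II) to $k=(1,2,1,2,1,1,\dots,1)$.

For the count, recall that the weight sequences are those obtained from $(1)$ by repeatedly adding a $1$ at either end, or inserting the sum of two neighbours between them (cf. [H1, §5.1]). Those of length $r+1$ correspond to triangulations of an $(r+2)$-gon, so there are $\frac1{r+1}\binom{2r}{r}$ of them.

Every weight sequence $(k_2,\dots,k_n)$ extends to the weight sequence $(1,2,k_2,\dots,k_n)$. Theorem 1 gives $h^0(F)=1$ for all of these except two: the one with $m=2$, and $(1,2,1,n-2,\dots,1)$.

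Conversely, a Moishezon twistor space comes from a conformal class of positive scalar curvature [P]. Hitchin's vanishing theorem and Riemann–Roch then give $h^0(F)\ge\chi(F)=10-2n$; see [H2, §1.1]. This is at least $2$ for $n\le4$. ∎
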